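\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\HS}{{\rm HS}}
\newenvironment{pf}{\par\noindent{\it Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf Instability of Standing Waves for Nonlinear Schr\"odinger Equations\\
with an Arbitrary Bounded Potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study real standing waves of the nonlinear Schr\"odinger (NLS) equation
with an arbitrary bounded potential, in any dimension and at any amplitude.
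We characterize the real unstable spectrum exactly and derive a sharp lower
bound on the growth rate that needs only one test function. It follows that
a spatially extended wave is unstable unless each of the operators $L_\pm$
has a spectral gap on a prescribed side of zero. Thus the condition of
Bronski and Rapti, that zero be interior to a band of $L_+$, implies
instability with no periodicity assumption. We show that the instability is
modulational for almost periodic waves on the line when the rotation number
of $L_+$ is not a gap label, and for periodic waves in the plane when zero
is interior to a band of either operator. In dimension two and higher we
prove that, whatever the bounded potential and the sign of the cubic
nonlinearity, a wave of bounded amplitude and high frequency has a growth
rate at least its mean density minus $o(1)$. This is false in one dimension.
\end{abstract}

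\section{Introduction}

This paper concerns the equation
\begin{equation}
i\psi_t=-\Delta\psi+V(x)\psi+\epsilon f(|\psi|^2)\psi,\qquad x\in\R^d,
\label{nls}
\end{equation}
where $V\in L^\infty$ is real, $f\in C^1[0,\infty)$ is real with $f'>0$ on
$(0,\infty)$, and $\epsilon=1$ (defocusing) or $\epsilon=-1$ (focusing).
Let $e^{-i\omega t}\phi(x)$ be a solution with $\phi\not\equiv0$ real and
bounded. Then $\Delta\phi$, and hence $\nabla\phi$, is bounded.
Linearizing with $\psi=e^{-i\omega t}(\phi+p+iq)$ gives
$(p,q)_t=\A(p,q)=(L_-q,-L_+p)$, where
\[
L_-=-\Delta+V+\epsilon f(\phi^2)-\omega,\qquad L_+=L_-+2\epsilon U,\qquad
U=\phi^2f'(\phi^2)\ge0 .
\]
We consider $\A$ on $L^2(\R^d;\C^2)$, with domain $H^2$, and put
\[
\gamma=\sup\big(\{0\}\cup(\spec\A\cap\R)\big).
\]
If $\gamma>0$ the wave is exponentially unstable. We call the instability
{\em modulational} if the positive spectrum accumulates at the origin.

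Bronski and Rapti \cite{BR} treated the cubic equation for $d=1$, with $V$
and $\phi^2$ periodic. They proved that $\spec\A$ contains a real segment
through the origin if zero is interior to a band of $L_+$. (Our real axis is
their imaginary axis.) They deduced that small focusing waves are unstable
at lower band edges, and small defocusing waves at upper band edges. Their
Floquet approach is developed further in \cite{BHM}. The other standard
tool is the criterion of Jones and Grillakis \cite{Jones,Gr}, which obtains
real eigenvalues from a difference between the Morse indices of $L_\pm$.
Its later forms include the index counts of H\u{a}r\u{a}gu\c{s} and Kapitula
\cite{HK}, which apply to each Bloch fiber of a periodic wave, and those of
\cite{LZ,CCLM}. These methods need either a period map or finite Morse
indices. An extended wave in an aperiodic medium generally has neither.

We replace the count by an inequality. Join $L_-$ to $L_+$ by the operators
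\[
L_s=L_-+(1+s)\epsilon U,\qquad -1\le s\le1 .
\]
We find that the wave is unstable as soon as one function $u$ and one $s$
satisfy
\[
(1-s^2)\langle u,Uu\rangle>2\|L_su\|\,\|u\|,
\]
and we obtain an explicit growth rate (Theorem \ref{t:main}). For extended
waves this gives instability whenever zero is interior to the spectrum of
$L_+$ or of $L_-$, or is a band edge of the wrong type, at any amplitude
(Theorem \ref{t:gap}). Theorems \ref{t:ap} and \ref{t:per} carry the
modulational conclusion of \cite{BR} to almost periodic waves and to higher
dimensions. Finally, for $d\ge2$ we construct test functions at high
frequency for every bounded potential, and prove (Theorem \ref{t:high})
\[
\gamma\ge(\mbox{mean of }U)-C\omega^{-1/(12d+20)} .
\]

\section{Fundamentals of the Linearized Problem}

Throughout, $H=L_0=\frac12(L_++L_-)$ and $K=\|U\|_\infty$. We write
$L_\pm=-\Delta+Q_\pm$ and $D=-i\nabla$.

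\subsection{A transfer function}

For $\lambda>0$ define
\[
G(\lambda)=U^{1/2}(H-i\lambda)^{-1}U^{1/2}.
\]
This operator is norm continuous in $\lambda$, and
$\|G(\lambda)\|\le K/\lambda$. The next lemma is of Birman--Schwinger type.
For matrices, the link between Hamiltonian spectra and singular values of a
transfer function is well known in control theory \cite{BBK}.

\begin{lem}\label{l:bs}
A number $\lambda>0$ lies in $\spec\A$ if and only if
$1\in\spec\,G(\lambda)^*G(\lambda)$.
\end{lem}

\begin{pf}
In the variables $p\pm iq$, after multiplying the rows by $\pm i$, the
operator $\A-\lambda$ becomes
\[
\begin{pmatrix}H-i\lambda&\epsilon U\\ \epsilon U&H+i\lambda\end{pmatrix}.
\]
The diagonal part is invertible. For bounded $X,Y$, the operator $I+XY$ is
invertible exactly when $I+YX$ is. Hence $\A-\lambda$ is invertible exactly
when $I+\epsilon\left(\begin{smallmatrix}0&G^*\\G&0\end{smallmatrix}\right)$
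is. The last block operator is self-adjoint and unitarily equivalent to its
negative. Its square is $\diag(G^*G,GG^*)$, and these two entries have the
same nonzero spectrum.
\end{pf}

\subsection{Extended waves}

We call $\phi$ {\em extended} if there are $\ell,c>0$ such that every cube
of side $\ell$ contains a point where $|\phi|\ge c$. All nonzero periodic
and almost periodic waves are extended.

We use the following theorem of Naki\'c, T\"aufer, Tautenhahn and Veseli\'c
\cite[Corollary 2.2]{NTTV}. Tile $\R^d$ by a lattice of equal cubes, and let
$S$ be a union of balls of a fixed radius, one inside each cube. If $Q$ is
real and bounded, then $\|u\|_{L^2(S)}\ge c\|u\|$ for all $u$ in the range
of $1_{(-\infty,E]}(-\Delta+Q)$. The constant $c>0$ depends only on $d$,
the side, the radius, and upper bounds for $E$ and $\|Q\|_\infty$.

\begin{lem}\label{l:uc}
If $\phi$ is extended, there is $\kappa\in(0,K]$ such that
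$\langle u,Uu\rangle\ge\kappa\|u\|^2$ for all $|s|\le1$ and all $u$ in the
range of $1_{[-K,K]}(L_s)$.
\end{lem}

\begin{pf}
Since $\nabla\phi$ is bounded, $U$ has a positive lower bound on such a set
$S$, with cubes of side $3\ell$. The potentials of the $L_s$ are uniformly
bounded.
\end{pf}

\subsection{Rotation numbers}

This subsection is used only for Theorem \ref{t:ap}. Almost periodic is
meant in the sense of Bohr. The {\em module} of such a function is the
countable group generated by its frequencies. We recall four facts.

\begin{itemize}
\item[(F1)] If $z$ is almost periodic and $\inf|z|>0$, then
$\lim_{x\to\infty}x^{-1}\arg z(x)$ exists and lies in the module of $z$
(Bohr; see \cite{JT}).
\item[(F2)] Let $z,g$ be almost periodic. Suppose every sequence of
translations along which $g$ converges uniformly to $g$ has a subsequence
along which $z$ converges uniformly to $z$. Then the module of $z$ is
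contained in that of $g$ \cite[Ch.~4]{Fink}.
\item[(F3)] If $Q$ is almost periodic, the rotation number
$\alpha(E)=\lim x^{-1}\arg(u'+iu)$ exists and is the same for all real
solutions $u\ne0$ of $-u''+Qu=Eu$. It is continuous and nondecreasing in
$E$, and its points of increase form the spectrum \cite{JM}.
\item[(F4)] If $B$ is an almost periodic matrix function and
$\partial_x-B:H^1\to L^2$ is invertible, then $v'=Bv$ has an exponential
dichotomy on $\R$ \cite{BG}. The projection onto the stable subspace is
almost periodic in $x$, with module contained in that of $B$
\cite[Lecture 8]{Cop}.
\end{itemize}

Consider a real linear Hamiltonian system for $(y,\eta)\in\R^2\times\R^2$.
Take two solutions spanning a Lagrangian plane, and let $Z(x)$ be the matrix
whose columns are their vectors $\eta+iy$. Then $Z^*Z$ is real and positive
definite, so $Z$ is invertible and $\bar ZZ^{-1}$ is unitary. Let
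$\Theta(x)$ be a continuous argument of $\det Z(x)$. Its mean growth is the
rotation number of the system (see Johnson \cite{Joh}). We include a proof of
the known continuity property that we need.

\begin{lem}\label{l:rot}
Suppose the coefficients are bounded and depend continuously on a parameter
$\lambda$ in the supremum norm. Then, for any choice of Lagrangian planes,
\[
\limsup_{x\to\infty}x^{-1}|\Theta_\lambda(x)-\Theta_\mu(x)|\to0
\qquad\mbox{as }\lambda\to\mu .
\]
\end{lem}

\begin{pf}
The propagator from $x_0$ to $x$ acts on $z=\eta+iy$ by
$z\mapsto az+b\bar z$, where $aa^*-bb^*=I$. Thus $\|a^{-1}b\|<1$ and, with
$Z_0=Z(x_0)$,
\[
\det Z(x)=\det a\,\det(I+a^{-1}b\bar Z_0Z_0^{-1})\,\det Z_0 .
\]
The middle matrix has both eigenvalues in the right half plane, so the
argument of its determinant stays in $(-\pi,\pi)$. For a fixed system, the
increments of $\Theta$ for two planes therefore differ by less than $2\pi$
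on any interval.

Fix $\ell>0$. If $\lambda$ is close to $\mu$, then on every interval of
length $\ell$ the increments for the two systems, started from a common
plane, differ by at most $1$. This follows from Gronwall's inequality and
the compactness of the set of planes. Summing over consecutive intervals
bounds the upper limit by $(2\pi+1)/\ell$.
\end{pf}

\section{Instability of Standing Waves}

\subsection{General Results}

\begin{thm}\label{t:main}
For every real bounded standing wave,
\begin{equation}
\gamma=\sup\big(\{0\}\cup\{\lambda>0:\|G(\lambda)\|\ge1\}\big).
\label{exact}
\end{equation}
For all $\lambda>\gamma$, $|s|<1$ and $u\in H^2$,
\begin{equation}
(1-s^2)\lambda\langle u,Uu\rangle\le\|L_su\|^2+\lambda^2\|u\|^2 .
\label{key}
\end{equation}
In particular, let $\|u\|=1$, $b=(1-s^2)\langle u,Uu\rangle$ and
$r=\|L_su\|$. If $b>2r$, then
\begin{equation}
\gamma\ge\tfrac12\big(b+\sqrt{b^2-4r^2}\big).
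\label{rate}
\end{equation}
\end{thm}

\begin{pf}
By Lemma \ref{l:bs}, $\|G\|\ge1$ at each positive point of $\spec\A$.
Conversely, suppose $\|G(\lambda)\|\ge1$ for some $\lambda>0$. By continuity
and decay there is a largest such $\lambda$, and there $\|G\|=1$. Then
$1\in\spec G^*G$, so this $\lambda$ is in $\spec\A$. This proves
\eqref{exact}.

Now let $\lambda>\gamma$, so that $\|G\|<1$. Put $\sigma=s\epsilon$ and
$G_s=U^{1/2}(L_s-i\lambda)^{-1}U^{1/2}$. Since $L_s=H+\sigma U$, the
resolvent identity gives
\begin{equation}
G_s(I+\sigma G)=G .
\label{res}
\end{equation}
Hence $(1-s^2)G_s+\sigma=(G+\sigma)(I+\sigma G)^{-1}$. The right side is a
contraction, because
\[
\|(I+\sigma G)v\|^2-\|(G+\sigma)v\|^2=(1-s^2)(\|v\|^2-\|Gv\|^2)\ge0 .
\]
Taking imaginary parts gives $(1-s^2)\operatorname{Im}G_s\le I$. But
$\operatorname{Im}G_s=\lambda BB^*$ with $B=U^{1/2}(L_s-i\lambda)^{-1}$, so
$(1-s^2)\lambda\|B\|^2\le1$. Applying $B$ to $(L_s-i\lambda)u$ gives
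\eqref{key}.

Finally, \eqref{key} says that $\lambda^2-b\lambda+r^2\ge0$ for all
$\lambda>\gamma$. If $b>2r$ this quadratic is negative just below its larger
root, which gives \eqref{rate}.
\end{pf}

For extended waves the spectral theorem supplies test functions.

\begin{thm}\label{t:gap}
Let $\phi$ be extended, and let $\kappa$ be as in Lemma \ref{l:uc}.
\begin{itemize}
\item[(a)] If $\dist(0,\spec L_s)<\frac12(1-s^2)\kappa$ for some $|s|<1$,
then $\gamma>0$. If $0\in\spec L_s$, then $\gamma\ge(1-s^2)\kappa$.
\item[(b)] If $\epsilon L_+$ has spectrum in $(0,\kappa)$, or $\epsilon L_-$
has spectrum in $(-\kappa,0)$, then $\gamma>0$.
\item[(c)] If $\epsilon L_-$ has no spectrum in $(-2K,0)$, then $\gamma=0$.
\end{itemize}
\end{thm}

\begin{pf}
(a) Apply \eqref{rate} and Lemma \ref{l:uc} to a unit vector in the range of
$1_{[-\rho,\rho]}(L_s)$, and let $\rho$ decrease to $\dist(0,\spec L_s)$.

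(b) We show that $0\in\spec L_s$ for some $|s|<1$. The argument is a variant
of the lifting of spectral edges in \cite{NTTV}. In the first case put
$A_t=\epsilon L_{1-t}$, and in the second $A_t=-\epsilon L_{t-1}$. In both
cases $A_t=A_0-tU$, which defines $A_t$ for all $t$, and $A_0$ has a
spectral point $E_0\in(0,\kappa)$.

We claim that if $t\in[0,2]$, $E\in\spec A_t\cap(0,\kappa)$ and $\tau>0$,
then $A_{t+\tau}$ has spectrum in $(E-2K\tau,E-\kappa\tau/2)$. Take unit
vectors $u_n$ in spectral subspaces of $A_t$ for intervals shrinking to $E$.
Then $w_n=\langle u_n,Uu_n\rangle\ge\kappa$ for large $n$, and
$\|Uu_n\|^2\le Kw_n$. The operator $X=(E-A_{t+\tau})/\tau$ satisfies
$Xu_n=Uu_n+o(1)$, so
\[
\langle(X-\tfrac\kappa2)u_n,(X-2K)u_n\rangle
\le K(\kappa-w_n)-\tfrac\kappa2w_n+o(1)\le-\tfrac{\kappa^2}2+o(1).
\]
Thus $X$ has spectrum in $(\kappa/2,2K)$, which is the claim.

Start from $t_0=0$ and apply the claim repeatedly, with $\tau_n=E_n/(2K)$
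and $t_{n+1}=t_n+\tau_n$. We obtain $E_{n+1}\in\spec A_{t_{n+1}}$ with
\[
0<E_{n+1}<E_n-\kappa\tau_n/2=\big(1-\tfrac{\kappa}{4K}\big)E_n .
\]
By telescoping, $t_n<2E_0/\kappa<2$ at every step. So $E_n\to0$ and
$t_n\to t_*\in(0,2)$. Therefore $0\in\spec A_{t_*}$, and (a) applies.

(c) Fix $\lambda>0$ and put
$F=\epsilon U^{1/2}(L_--i\lambda)^{-1}U^{1/2}$. The hypothesis gives
\[
\operatorname{Re}F\ge-K\sup_{x\ge2K}\frac{x}{x^2+\lambda^2}>-\frac12 .
\]
Given $v$, let $w=(I-\epsilon G)v$. Identity \eqref{res} holds for every
$\lambda>0$ and also for $s=-1$. It gives $\epsilon Gv=Fw$, so $v=w+Fw$.
Hence, for some $c,c'>0$,
\[
\|v\|^2-\|Gv\|^2=\|w\|^2+2\operatorname{Re}\langle w,Fw\rangle
\ge c\|w\|^2\ge c'\|v\|^2 .
\]
Thus $\|G(\lambda)\|<1$, and $\gamma=0$ by \eqref{exact}.
\end{pf}

Parts (b) and (c) show that the length of one gap of $L_-$ decides the
existence of real unstable spectrum, except when that length lies between
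$\kappa$ and $2K$. Part (b) also gives the following at once.

\begin{corr}\label{c:edge}
An extended wave of any amplitude is unstable in each of these cases.
\begin{itemize}
\item Zero is interior to $\spec L_+$ or to $\spec L_-$.
\item The equation is focusing and $\spec L_-$ accumulates at zero from
above, as at a lower band edge.
\item The equation is defocusing and $\spec L_-$ accumulates at zero from
below, as at an upper band edge.
\end{itemize}
\end{corr}

For periodic waves this corollary can also be reached by applying the
Jones--Grillakis count in each Bloch fiber, in the manner of \cite{HK}. What
is new is that periodicity is not needed, and that Theorems \ref{t:main} and
\ref{t:gap} give growth rates.

\medskip\noindent{\bf Remark:} For the cubic equation with $d\le3$,
$\gamma>0$ implies nonlinear (Lyapunov) instability under $H^2$
perturbations. Indeed $\A$ generates a group on $H^2$, which is an algebra
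on which $\phi$ is a bounded multiplier. So the perturbation solves
$v_t=\A v+N(v)$, with $N$ continuous on $H^2$ and $\|N(v)\|=O(\|v\|^2)$ near
zero. For such an equation, zero is unstable whenever the spectrum of the
generator meets the open right half plane \cite{SS}.

\subsection{Modulational Instability}

We now ask when the unstable spectrum reaches the origin. The spectrum of an
almost periodic operator may have empty interior, so the condition of
\cite{BR} has to be reformulated.

\begin{thm}\label{t:ap}
Let $d=1$, let $V$ and $\phi$ be almost periodic, and let $\Mod$ be the
module generated by $V$ and $\phi^2$. Let $\alpha_+$ be the rotation number
of $L_+$ at zero. If $2\alpha_+\notin\Mod$, the wave is modulationally
unstable. If in addition $\Mod$ is discrete, then $\spec\A$ contains a
segment $[-\lambda_0,\lambda_0]$ with $\lambda_0>0$.
\end{thm}

By (F3), the condition $2\alpha(E)\notin\Mod$ holds at all but countably
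many points $E$ of $\spec L_+$. If $V$ and $\phi^2$ have period one, then
$\Mod\subset2\pi\mathbb Z$, and inside a band the discriminant is
$2\cos\alpha_+\in(-2,2)$. So for continuous periodic $V$ the last assertion
contains Theorem 1 of \cite{BR}.

\begin{pf}
Let $\alpha_-$ be the rotation number of $L_-$ at zero. We first show that
$2\alpha_-\in\Mod$. Since $\phi''$ is bounded, $\phi'$ is almost periodic,
and so is $z=(\phi'+i\phi)^2$. If $\inf|z|$ were zero, a uniform limit of
translates of $\phi$ would solve a linear equation with zero Cauchy data.
This is impossible, as the limit has the same supremum norm as $\phi$. If
translates of $\phi^2$ converge to $\phi^2$, then along a subsequence those
of $\phi$ converge uniformly, with their derivatives, to a function whose
square is $\phi^2$. The zeros of $\phi$ are simple, so the limit is
$\pm\phi$, and the translates of $z$ converge to $z$. Now (F1) and (F2) give
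$2\alpha_-\in\Mod$. Consequently
\begin{equation}
2(\alpha_+-\alpha_-)\notin\Mod .
\label{label}
\end{equation}

For real $\lambda$, the operator $\A-\lambda$ is invertible exactly when the
self-adjoint operator
\[
T=\begin{pmatrix}L_+&\lambda\\ \lambda&-L_-\end{pmatrix}
=-\Lambda\partial_x^2+C_\lambda,\quad \Lambda=\diag(1,-1),\quad
C_\lambda=\begin{pmatrix}Q_+&\lambda\\ \lambda&-Q_-\end{pmatrix},
\]
is invertible. The equation $Ty=0$ is the real Hamiltonian system
\begin{equation}
y'=\Lambda\eta,\qquad \eta'=C_\lambda y .
\label{sys}
\end{equation}
At $\lambda=0$ we may take $Z=\diag(p'+ip,-q'+iq)$, with $L_+p=L_-q=0$.
Hence $\Theta_0(x)/x\to\alpha_+-\alpha_-$.

Suppose $\lambda$ is real and not in $\spec\A$. By duality and
interpolation $T:H^1\to H^{-1}$ is invertible. For $g_1,g_2\in L^2$, the
equations $y'-\Lambda\eta=g_1$, $\eta'-C_\lambda y=g_2$ reduce to
$Ty=-g_2-\Lambda g_1'$, so they have a unique solution $(y,\eta)\in H^1$.
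By (F4), \eqref{sys} has an exponential dichotomy. The symplectic form is
conserved, so it vanishes on the stable and on the unstable subspace. These
are complementary, hence Lagrangian.

The quotient $\det Z/\det\bar Z$ is a continuous function of the Lagrangian
plane. Along the stable plane it is therefore almost periodic, with module
in $\Mod$. By (F1), $\beta(\lambda)=\lim\Theta_\lambda(x)/x$ exists and
$2\beta(\lambda)\in\Mod$. By Lemma \ref{l:rot}, $\beta$ is continuous on
$\R\setminus\spec\A$, and it tends to $\alpha_+-\alpha_-$ along any sequence
in this set that tends to zero.

If some interval $(0,\lambda_0)$ were free of spectrum, $\beta$ would be
constant on it, since $\Mod$ is countable. This contradicts \eqref{label}.
If $\Mod$ is discrete, even one sequence in $\R\setminus\spec\A$ tending to
zero contradicts \eqref{label}.
\end{pf}

Next let $V$ and $\phi^2$ be periodic with respect to a lattice
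$\Gamma\subset\R^d$, with dual lattice $\Gamma^*$. Put
$L_\pm(k)=(D+k)^2+Q_\pm$ on $\R^d/\Gamma$. Zero is {\em interior to a band}
of $L_\pm$ if one of the ordered eigenvalues of $L_\pm(k)$ takes both signs
for $k\in\R^d$. The Fermi variety
$\F_\pm=\{k\in\C^d:\ker L_\pm(k)\ne0\}$ is an analytic set, and its real
points have measure zero in $\R^d$ \cite{Ku}.

For $d\ge2$ zero can be interior to bands of both operators, and their
effects might cancel. The next lemma rules this out in the plane. It rests
on the familiar description of Fermi curves near infinity \cite{FKT}.

\begin{lem}\label{l:fermi}
If $d=2$, the set $\F_+\cap\F_-$ is discrete.
\end{lem}

\begin{pf}
Write $k=\xi+iy$ and $y^\perp=(-y_2,y_1)$. For $b\in\Gamma^*$,
\[
|(b+k)^2|=|b+\xi+y^\perp|\,|b+\xi-y^\perp|,
\]
and the larger factor is at least $|y|$. Fix a small $c>0$, depending on
$\Gamma$, and let
$\Omega=\{y:|y|>\rho,\ \dist(2y^\perp,\Gamma^*)>2c\}$. If $y\in\Omega$, the
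smaller factor is less than $c$ for at most one index $b=b_0$. For all
other $b$ we have $|(b+k)^2|\ge c|y|$.

Let $u$ be a unit vector in $\ker L_\pm(k)$. Then
$\|(D+k)^2u\|\le\|Q_\pm\|_\infty$. So for large $\rho$ the index $b_0$
exists, and the other Fourier modes of $u$ have total norm $O(1/|y|)$. The
$b_0$ component of the equation gives
\[
(b_0+k)^2+\operatorname{mean}(Q_\pm)=O(1/|y|).
\]
The two means differ by $2\epsilon\operatorname{mean}(U)\ne0$. So for large
$\rho$ the set $\F_+\cap\F_-$ misses the tube $\R^2+i\Omega$.

If this analytic set were not discrete it would contain a curve, which is
the zero set of an entire function $h$ (the second Cousin problem in
$\C^2$). Let $h(k_*)=0$. The set $\Omega$ contains a closed curve
surrounding $\operatorname{Im}k_*$: let $2y^\perp$ run around a large
parallelogram whose sides lie midway between lattice rows. By Bochner's
theorem, a holomorphic function on a tube with connected open base extends
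to the tube over the convex hull of the base \cite{Hor}. Apply this to $1/h$
and the component of $\Omega$ containing the closed curve. The product of
$h$ and the extension is identically one, which contradicts $h(k_*)=0$.
\end{pf}

\begin{thm}\label{t:per}
Let $V$ and $\phi^2$ be $\Gamma$-periodic. If $d=2$ and zero is interior to
a band of $L_+$ or of $L_-$, then $\spec\A$ contains a segment
$[-\lambda_0,\lambda_0]$ with $\lambda_0>0$. In any dimension the same
holds if zero is interior to a band of exactly one of the two operators.
\end{thm}

\begin{pf}
Let $n_\pm(k)$ be the number of negative eigenvalues of $L_\pm(k)$, and let
$O$ be the dense open set $\R^d\setminus(\F_+\cup\F_-)$. Zero is interior to
a band of $L_\pm$ exactly when $n_\pm$ is not constant on $O$.

We claim that $\nu=n_+-n_-$ is not constant on $O$. Under the second
hypothesis this is clear. Let $d=2$ and suppose $\nu$ is constant. Near any
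real point outside $\F_+\cap\F_-$ one of $n_\pm$ is constant, so both are
constant on the nearby part of $O$. By Lemma \ref{l:fermi} these points form
a connected set. Then both $n_\pm$ are constant on $O$, a contradiction.

The rest is a standard spectral flow argument. Choose $k_0,k_1\in O$ with
$\nu(k_0)\ne\nu(k_1)$. For real $\lambda$ the operators
$\left(\begin{smallmatrix}L_+(k)&\lambda\\ \lambda&-L_-(k)\end{smallmatrix}\right)$
are self-adjoint, with a common domain and compact resolvent. At
$\lambda=0$ their spectral flow along the segment from $k_0$ to $k_1$ is
$\nu(k_0)-\nu(k_1)\ne0$. For small $\lambda$ the endpoints stay invertible,
so the flow is unchanged and there is a kernel at some real $k$. This gives
a bounded solution of $\A v=\lambda v$, and cutting it off gives a Weyl
sequence.
\end{pf}

\section{High Frequency Instabilities}

In dimension $d\ge2$ no spectral hypothesis is needed at high frequency.
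Let
\[
m=\limsup_{\ell\to\infty}\ \sup_{x}\ \ell^{-d}\int_{x+[0,\ell]^d}U
\]
be the upper mean of $U$. For a periodic or almost periodic wave of the
cubic equation this is the mean density.

\begin{thm}\label{t:high}
Let $d\ge2$ and $M>0$. There is $C=C(d,M)$ such that every real bounded
standing wave with $\omega\ge1$ and
$\|V\|_\infty+\|f(\phi^2)\|_\infty+\|U\|_\infty\le M$ satisfies
\[
\gamma\ge m-C\omega^{-1/(12d+20)} .
\]
\end{thm}

We will construct a Hilbert--Schmidt operator that nearly commutes with $H$
and is close to a Fourier multiplier, cut off to a large cube. Its columns
in a suitable basis are, on average, approximate eigenfunctions spread
evenly over the cube. Their momenta point nearly in one direction, so a
boost moves their energies to zero without changing their moduli. The
correction of the multiplier resembles one step of the gauge transform used
for smooth almost periodic potentials \cite{PS}. Measuring it in the
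Hilbert--Schmidt norm lets us treat any bounded potential.

Write $\omega=k^2$ with $k=R^{6d+10}$, and put $\beta=R^{-3}$. We must show
$\gamma\ge m-C/R$. Since $m\le M$ we may assume that $R$ is large. Constants
depend only on $d$ and $M$. Let $e_1$ be the first unit vector, and put
\[
h(\xi)=|\xi|^2-k^2,\qquad
a(\xi)=\Big(1-\frac{|h(\xi)|}{R}\Big)_+
\Big(1-\frac{|\xi-ke_1|}{\beta k}\Big)_+ .
\]
The support $\Sigma$ of $a$ is a cap of radius $\beta k$ in a shell of
thickness about $R/k$. Both $|\Sigma|$ and $\|a\|_2^2$ are comparable to
$(R/k)(\beta k)^{d-1}$. Define
\[
g(\xi,\xi')=\frac{a(\xi')-a(\xi)}{h(\xi)-h(\xi')+i}.
\]

\begin{lem}\label{l:kernel}
For every $\zeta\in\R^d$,
\[
\int|g(\xi,\xi-\zeta)|^2d\xi\le\frac{C\|a\|_2^2}{R^2},\qquad
\int\Big|\frac\xi k-e_1\Big|^2|g(\xi,\xi-\zeta)|^2d\xi
\le\frac{C\|a\|_2^2}{R^6}.
\]
\end{lem}

\begin{pf}
Put $\xi'=\xi-\zeta$ and $\delta=h(\xi)-h(\xi')=2\xi\cdot\zeta-|\zeta|^2$.
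The integrands vanish unless $\xi$ or $\xi'$ lies in $\Sigma$.

Suppose $|\zeta|\le\beta k/R$. Then $|a(\xi)-a(\xi')|\le(|\delta|+1)/R$, so
$|g|\le\sqrt2/R$. Also $|\xi/k-e_1|\le2\beta$ on the support. Both bounds
follow.

Suppose $|\zeta|>\beta k/R$. On the support $|\xi|^2\le k^2+R+|\delta|$, so
\[
\big(1+|\xi/k-e_1|^2\big)|g|^2\le C\,\frac{1+|\delta|/k^2}{1+\delta^2}.
\]
The region $|\delta|>k$ thus contributes at most $Ck^{-2}|\Sigma|$. In the
region $|\delta|\le k$ the integrand is bounded, and each of $\xi,\xi'$ is
confined to a slab of width $k/|\zeta|<R^4$.

Since $d\ge2$, a coordinate $t$ on the unit sphere has density at most
$C(1-t^2)^{-1/2}$. So such a slab contains a fraction at most
$C(R^4/k)^{1/2}$ of each sphere in the shell $\{|h|\le R\}$. The shell has
volume at most $C\beta^{1-d}|\Sigma|$. The contribution of this region is
therefore at most
\[
C\beta^{1-d}R^2k^{-1/2}|\Sigma|=CR^{-6}|\Sigma| .
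\]
This gives both bounds in the second case.
\end{pf}

\noindent{\it Proof of Theorem \ref{t:high}:}
Write $H=h(D)+Q$, so that $\|Q\|_\infty\le M$. Choose a cube $\Omega$ of
side $\ell$ on which the mean of $U$ is at least $m-1/R$. We may take $\ell$
as large as we like in terms of $R$. By rescaling a cutoff on the unit cube,
choose $\theta\in C_c^\infty(\Omega)$ with $0\le\theta\le1$, equal to $1$
outside a fraction $1/R$ of $\Omega$, and with first and second derivatives
$O_R(1/\ell)$. Put
\[
Q_c=1_\Omega Q,\qquad H_c=h(D)+Q_c,\qquad N^2=(2\pi)^{-d}\ell^d\|a\|_2^2 .
\]
We will often use the identity
\begin{equation}
\|v(x)w(D)\|_\HS^2=(2\pi)^{-d}\|v\|_2^2\|w\|_2^2 .
\label{hs}
\end{equation}

{\em Step 1: an approximate intertwining operator.} Let $S$ have the kernel
$(2\pi)^{-d/2}\hat Q_c(\xi-\xi')g(\xi,\xi')$ in Fourier variables. Since
$\|\hat Q_c\|_2^2\le M^2\ell^d$, Lemma \ref{l:kernel} gives
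\begin{equation}
\|S\|_\HS\le CN/R,\qquad \|(D/k-e_1)S\|_\HS\le CN/R^3 .
\label{S}
\end{equation}
Comparing kernels shows that $[h(D),S]+iS=[Q_c,a(D)]$. In particular $S$
preserves $H^2$. With $X=a(D)-S$ we get $[H_c,X]=iS-[Q_c,S]$. Put
$Y=\theta X$. Since $Q\theta=\theta Q_c$, on $H^2$ we have
\[
HY-YH_c=[-\Delta,\theta]X+\theta\,(iS-[Q_c,S]),
\]
and also
\[
(D_1/k-1)Y=\theta(D_1/k-1)X+k^{-1}(D_1\theta)X .
\]
By \eqref{hs} and \eqref{S}, the terms containing derivatives of $\theta$
have Hilbert--Schmidt norm $O_R(N/\ell)$. Moreover $|\xi_1/k-1|\le R^{-3}$
on $\Sigma$. For large $\ell$ we conclude that
\begin{equation}
\|HY-YH_c\|_\HS\le CN/R,\qquad \|(D_1/k-1)Y\|_\HS\le CN/R^3 .
\label{Y}
\end{equation}
Also $\|Y\|_\HS\le(1+C/R)N$.

Let $P=1_{[-R^2,R^2]}(H_c)$. The operator $\theta a(D)H_c$ extends to one of
Hilbert--Schmidt norm at most $(R+M)N$. On the range of $I-P$, $H_c$ has an
inverse of norm at most $R^{-2}$. Thus
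$\|\theta a(D)(I-P)\|_\HS\le CN/R$, and so
\begin{equation}
\|YP-\theta a(D)\|_\HS\le CN/R .
\label{YP}
\end{equation}

{\em Step 2: approximate eigenfunctions.} Partition $[-R^2,R^2]$ into
intervals of length at most $1/R$, and choose a point in each. Choose an
orthonormal basis of each corresponding spectral subspace of $H_c$. Together
these form a basis $\{w_j\}$ of the range of $P$. Let $E_j$ be the point
chosen in the interval of $w_j$. The operator
$B=\sum E_j\langle w_j,\cdot\rangle w_j$ satisfies $\|H_cP-B\|\le1/R$.

Put $u_j=Yw_j\in H^2$. Then
\[
(H-E_j)u_j=(HY-YH_c)w_j+Y(H_cP-B)w_j ,
\]
and therefore
\begin{equation}
\sum\|(H-E_j)u_j\|^2\le CN^2/R^2,\qquad \sum\|u_j\|^2\le(1+C/R)N^2 .
\label{u}
\end{equation}
By \eqref{hs}, $\|U^{1/2}\theta a(D)\|_\HS^2=N^2\ell^{-d}\int\theta^2U$.
With \eqref{YP} this gives
\begin{equation}
\sum\langle u_j,Uu_j\rangle=\|U^{1/2}YP\|_\HS^2\ge(m-C/R)N^2 .
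\label{mass}
\end{equation}

{\em Step 3: the boost.} Let $\tau_j=-E_j/(2k)$ and
$v_j=e^{i\tau_jx_1}u_j$. Then $|v_j|=|u_j|$, and
\[
e^{-i\tau_jx_1}Hv_j=(H-E_j)u_j-E_j(D_1/k-1)u_j+\tau_j^2u_j .
\]
We have $|E_j|\le R^2$ and $\tau_j^2\le1/R$. So \eqref{Y} and \eqref{u} give
$\sum\|Hv_j\|^2\le CN^2/R^2$.

Apply \eqref{key} with $s=0$ to each $v_j$ and sum. By \eqref{u} and
\eqref{mass}, every $\lambda>\gamma$ satisfies
\[
\lambda(m-C/R)\le C/R^2+\lambda^2(1+C/R).
\]
Take $\lambda=\gamma+1/R$ and divide by $\lambda$. Since $\gamma\le K\le M$
by \eqref{exact}, we obtain $m\le\gamma+C/R$. \hfill$\Box$

\section{Explicit Examples}

In this section the equation is cubic, so $U=\phi^2$.

\subsection{Sharpness}

For the focusing equation with $V=0$ and $\phi$ constant, we have
$H=-\Delta-K$ and may take $\kappa=K$. Theorem \ref{t:gap}(a) gives
$\gamma\ge K$, which is the exact Benjamin--Feir rate. So the right side of
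\eqref{rate} cannot be multiplied by any constant greater than one.

Theorem \ref{t:high} fails for $d=1$. The defocusing equation with $V=0$ has
the waves $\phi=\sqrt2\,\sn(x/r,r)$, with modulus $r\in(0,1)$ and frequency
$\omega=1+r^{-2}$. As $r\to0$ we have $\omega\to\infty$ and $m\to1$, yet all
these waves are spectrally stable \cite{BDN}.

\subsection{Elliptic potentials}

For $A>0$ and $0<r<1$, the focusing equation with
$V=(2r^2+A^2)\sn^2(x,r)$ has the wave $\phi=A\sn(x,r)$, with
$\omega=1+r^2$. Here $L_-$ is a one-gap Lam\'e operator, with spectrum
$[-1,-r^2]\cup[0,\infty)$. By Corollary \ref{c:edge} the wave is unstable
for every $A$ and $r$.

Bronski and Rapti observed instability at all amplitudes numerically, and
asked whether it is special to elliptic functions. The corollary shows that
only the type of the band edge matters. Their computations also suggest that
the unstable spectrum of this family always reaches the origin. We do not
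prove that finer statement.

\subsection{Quasi-periodic potentials}

Let $\phi=\sum_{j=1}^nA_j\cos(k_j\cdot x+\vartheta_j)\not\equiv0$, where
$k_j\in\R^d$ and $|k_j|^2=\omega>0$. This is a standing wave for
$V=-\epsilon\phi^2$, and in general it has no period lattice. Since
$L_-=-\Delta-\omega$, Corollary \ref{c:edge} shows that it is unstable for
all amplitudes and both signs. If $d\ge2$ and the $A_j$ are fixed, Theorem
\ref{t:high} gives $\gamma\ge\operatorname{mean}(\phi^2)-o(1)$ as
$\omega\to\infty$.

\section{Conclusions}

The band condition of \cite{BR} implies instability for every extended real
standing wave in a bounded potential. It is a special case of inequality
\eqref{key}, which also gives growth rates, and which for $d\ge2$ excludes
stable real waves of bounded amplitude and fixed positive mean density at
high frequency. The instability is modulational under the hypotheses of
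Theorems \ref{t:ap} and \ref{t:per}.

Our method sees only real spectrum, so $\gamma=0$ does not exclude
oscillatory sideband instabilities. Also, for periodic waves with $d\ge3$
and zero interior to bands of both $L_+$ and $L_-$, we have proved
instability but not that it is modulational.

\end{document}
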